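# A short proof that implicative algebras give triposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquel proved that every implicative algebra induces a tripos, and that all forcing, classical realizability and intuitionistic realizability triposes arise in this way. We give a short proof that does not interpret the λ-calculus in the algebra. After the deduction theorem, one lemma produces truth, falsity, conjunction, disjunction and the existential quantifier together. We treat partial combinatory algebras directly, correcting an error in the original construction. We also give short proofs of three companion theorems. In particular, every tripos comes from an implicative algebra on the power set of its set of propositions.

## 1. The theorem and its known proofs

Implication associates to the right. An **implicative algebra** is a complete lattice $A$ with a binary operation $\to$ and a subset $\Phi$, the *separator*, such that:

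- $a\to b$ is antitone in $a$ and preserves all meets in $b$, including the empty one;
- $\Phi$ is upward closed, is closed under modus ponens, and contains

$$\mathbf K=\bigwedge_{a,b}(a\to b\to a),\qquad 
\mathbf S=\bigwedge_{a,b,c}\big((a\to b\to c)\to(a\to b)\to a\to c\big).$$

This is the definition in [M2]. In [M1], the second element is written $\mathbf S'=\bigwedge_{x,y,z}(x\to y\to z\to xz(yz))$, where $xy$ is the least $c$ with $x\le y\to c$. The two agree. Substituting $(x,y,z)=(a\to b\to c,\ a\to b,\ a)$ gives $\mathbf S'\le\mathbf S$, and substituting $(a,b,c)=(z,\ yz,\ xz(yz))$ gives $\mathbf S\le\mathbf S'$.

A **tripos** [HJP] is a contravariant functor $P$ from sets to Heyting algebras, with $Pf$ written $f^*$, such that:

1. each $f^*$ has a left adjoint $\exists_f$ and a right adjoint $\forall_f$;
2. for every pullback square $g_1f_1=g_2f_2$, we have $\forall_{f_1}f_2^*=g_1^*\forall_{g_2}$ and $\exists_{f_1}f_2^*=g_1^*\exists_{g_2}$ (Beck–Chevalley);
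3. there are a set $\Sigma$ and a *generic predicate* $\mathrm{Tr}\in P\Sigma$ such that each element of each $PI$ is $\sigma^*\mathrm{Tr}$ for some $\sigma:I\to\Sigma$.

Isomorphism of triposes means natural isomorphism.

For an implicative algebra $A$, give $A^I$ the pointwise order and implication, and put $f^*a=a\circ f$. Call $a\in A^I$ **valid** if $\bigwedge_i a_i\in\Phi$. Write $a\vdash b$ if $a\to b$ is valid.

**Theorem 1** (Miquel [M1, Theorem 4.11 and §§4.4–4.7]).

**(a)** *For every implicative algebra $A$, the relation $\vdash$ is a preorder on each $A^I$, and the poset reflections $P_AI$ form a tripos $P_A$.*

**(b)** *Every forcing tripos, every classical realizability tripos, and the realizability tripos of every partial combinatory algebra is isomorphic to some $P_A$.*

### Previous proofs

For (a), Miquel interprets λ-terms in $A$, proves soundness of reduction and typing, and shows that separators are closed under λ-terms. He then verifies the connectives one by one with explicit terms.

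Van den Berg and Briët [BB] extend (a) to arrow algebras. They obtain implicational tautologies from the Hilbert calculus, as we do, and then interpret λ-terms to construct the tripos. Other routes pass through ordered combinatory algebras [St, FFGMM, FM] or evidenced frames [CMT].

The shortest route I know is to invoke the definability results of [HJP, §1], which recover a tripos from implication, universal quantification and a generic predicate. This leaves the separate second-order encodings of the other connectives, and their verification, to the cited result.

For partial combinatory algebras, [M1] repeats the theory for *quasi-implicative* algebras and then completes them by adding a top element. That step fails, as shown in §3.4. Statement (b) is nevertheless known to be true, because Miquel later proved that all triposes are implicative [M2]. That proof uses a construction modelled on graph models, which [BB] describe as too involved for calculation.

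### What is new

1. **One lemma replaces the separate encodings.** Lemma 3 says that any finite system of sequents with an unknown conclusion has a least solution. The proof of (a) needs no application, abstraction, reduction, typing or definability theorem.
2. **Partial combinatory algebras are handled directly.** We keep Miquel's lattice and separator and change the implication. Neither quasi-implicative algebras nor [M2] are needed.
3. **The companion theorems also get short proofs** (§4). In particular, the graph model in [M2] is replaced by a plain power set.

Sections 2 and 3.1–3.3 are the whole proof of Theorem 1. They use no choice. Their only imported result is textbook combinatory completeness for partial combinatory algebras, used in §3.3.

The formula in Lemma 3 descends from the Russell–Prawitz encodings [Pr] and from the idea that introduction rules determine a connective [SH].

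## 2. Proof of Theorem 1(a)

For a finite list $\Gamma=g_1,\dots,g_m$ in $A^I$, abbreviate $g_1\to\cdots\to g_m\to b$ to $\Gamma\to b$. Write $\Gamma\vdash b$ if $\Gamma\to b$ is valid. Reindexing preserves validity, and hence preserves $\vdash$.

For $f:X\to I$ and $b\in A^X$, put $(\forall_fb)_i=\bigwedge_{f(x)=i}b_x$. Then

$$\Gamma\vdash\forall_fb\quad\Longleftrightarrow\quad f^*\Gamma\vdash b. \tag{1}$$

Indeed, since implication preserves meets, both sides say that $\bigwedge_x\big(\Gamma(f(x))\to b_x\big)\in\Phi$.

**Lemma 2** (deduction theorem). *$\Gamma\vdash b$ holds if and only if $b$ is derivable by modus ponens from members of $\Gamma$ and valid families.*

*Proof.* "Only if" is immediate. For the converse, note that all families

$$a\to b\to a\quad\text{(K)},\qquad (a\to b\to c)\to(a\to b)\to a\to c\quad\text{(S)}$$

are valid. Valid families are also closed under modus ponens, because

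$$\bigwedge_i(a_i\to b_i)\ \le\ \bigwedge_i\Big(\big(\bigwedge_j a_j\big)\to b_i\Big)\ =\ \Big(\bigwedge_ja_j\Big)\to\bigwedge_ib_i .$$

If $b$ is derivable from $\Gamma,a$, then $a\to b$ is derivable from $\Gamma$, by the usual induction. Use (K) if $b$ is valid or belongs to $\Gamma$. If $b=a$, apply (S) to the instances $a\to(a\to a)\to a$ and $a\to a\to a$ of (K). For a modus ponens step, use (S). Discharging all hypotheses in this way shows that $\Gamma\to b$ is valid. ∎

Thus $\vdash$ admits cut and is a preorder. Also, $a\le b$ implies $a\vdash b$, since $a\to a\le a\to b$.

In a complete lattice, a join is the meet of all upper bounds. We imitate this, prefixing each upper bound with witnesses that it is one.

**Lemma 3** (least solutions). *Let $n\ge0$. For $k=1,\dots,n$, let $f_k:X_k\to I$ be a map and $\Gamma_k$ a finite list in $A^{X_k}$. There is $r\in A^I$ such that, for all $q\in A^I$,*

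$$r\vdash q\quad\Longleftrightarrow\quad \Gamma_k\vdash f_k^*q\ \text{ for every }k .$$

*Proof.* Let $W_i$ be the set of tuples $(w_1,\dots,w_n,c)\in A^{n+1}$ such that

$$w_k\le\Gamma_k(x)\to c\qquad\text{for all $k$ and all }x\in f_k^{-1}(i).$$

Put

$$r_i=\bigwedge_{(w,c)\in W_i}(w_1\to\cdots\to w_n\to c).$$

($\Leftarrow$) By hypothesis, each $w_k=\bigwedge_{x}\big(\Gamma_k(x)\to q_{f_k(x)}\big)$ belongs to $\Phi$. Moreover $(w_1,\dots,w_n,q_i)\in W_i$ for every $i$, so $r\le w_1\to\cdots\to w_n\to q$. The constant families $w_k$ are valid, so modus ponens gives $r\vdash q$.

($\Rightarrow$) By reindexing and cut, it suffices to prove $\Gamma_k\vdash f_k^*r$. Let
$$Y=\{(x,w,c):x\in X_k,\ (w,c)\in W_{f_k(x)}\},$$
with projection $p:Y\to X_k$. Regard the coordinates $w_1,\dots,w_n,c$ as families over $Y$. Since $w_k\le p^*\Gamma_k\to c$, modus ponens gives $p^*\Gamma_k,w_1,\dots,w_n\vdash c$. By (1),

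$$\Gamma_k\ \vdash\ \forall_p(w_1\to\cdots\to w_n\to c)=f_k^*r. \qquad ∎$$

Apply the lemma to five systems. In the first four, every $f_k$ is an identity map.

| Name of $r$ | $r\vdash q$ holds exactly when |
|---|---|
| $0$ | always ($n=0$) |
| $1$ | $\vdash q$ |
| $a\times b$ | $a,b\vdash q$ |
| $a+b$ | $a\vdash q$ and $b\vdash q$ |
| $\exists_fa$ | $a\vdash f^*q$ |

**Heyting structure.** The table says that $0$ is least and $a+b$ is a join. The family $1$ is valid, hence greatest.

Taking $q=a$ and $q=b$ shows that $a\times b$ is a lower bound of $a$ and $b$. Taking $q=a\times b$ gives $a,b\vdash a\times b$, so by cut it is the greatest lower bound. Finally, $a,b\vdash q$ is the same statement as $a\vdash b\to q$. Hence $P_AI$ is a Heyting algebra with implication $\to$.

**Adjoints and functoriality.** By the table and (1), $\exists_f\dashv f^*\dashv\forall_f$. Having both adjoints, $f^*$ preserves finite meets and joins. It preserves implication and is functorial in $f$ by definition.

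**Beck–Chevalley.** In a pullback square, $f_2$ maps $f_1^{-1}(i)$ bijectively onto $g_2^{-1}(g_1(i))$. So $\forall_{f_1}f_2^*=g_1^*\forall_{g_2}$. Taking left adjoints gives $\exists_{f_2}f_1^*=g_2^*\exists_{g_1}$, which is the existential condition for the transposed square.

**Generic predicate.** Take the class of $\mathrm{id}_A\in A^A$. Every $a\in A^I$ equals $a^*(\mathrm{id}_A)$.

This proves (a). ∎

The algebra is called **classical** if $\Phi$ contains $\bigwedge_{a,b}(((a\to b)\to a)\to a)$. In that case Peirce's law holds in every $P_AI$, so these algebras are Boolean.

## 3. Proof of Theorem 1(b)

The first two cases are the standard verifications, as in [M1].

### 3.1 Forcing

The forcing tripos of a complete Heyting algebra $H$ is $I\mapsto H^I$. Take $A=H$ with its Heyting implication, and $\Phi=\{\top\}$. Then $\mathbf K=\mathbf S=\top$, and $\vdash$ is the pointwise order. ∎

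### 3.2 Classical realizability

An *abstract Krivine structure* [St, M1] consists of:

- nonempty sets $\Lambda$ of terms and $\Pi$ of stacks;
- operations $tu\in\Lambda$, $t\cdot\pi\in\Pi$ and $\mathsf k_\pi\in\Lambda$, for $t,u\in\Lambda$ and $\pi\in\Pi$;
- a set $\mathrm{PL}\subseteq\Lambda$, closed under application and containing distinguished terms $\mathsf K,\mathsf S,\mathsf{cc}$;
- a relation ${\perp}\subseteq\Lambda\times\Pi$ satisfying

$$\begin{aligned}
t\perp u\cdot\pi&\ \Longrightarrow\ tu\perp\pi,\\
t\perp\pi&\ \Longrightarrow\ \mathsf K\perp t\cdot u\cdot\pi,\\
t\perp v\cdot uv\cdot\pi&\ \Longrightarrow\ \mathsf S\perp t\cdot u\cdot v\cdot\pi,\\
t\perp\mathsf k_\pi\cdot\pi&\ \Longrightarrow\ \mathsf{cc}\perp t\cdot\pi,\\
t\perp\pi&\ \Longrightarrow\ \mathsf k_\pi\perp t\cdot\pi'.
\end{aligned}$$

Write $t\Vdash a$ if $t\perp\pi$ for all $\pi\in a$. Order $A=\mathcal P(\Pi)$ by reverse inclusion, and put

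$$a\to b=\{t\cdot\pi:t\Vdash a,\ \pi\in b\},\qquad \Phi=\{a: t\Vdash a\text{ for some }t\in\mathrm{PL}\}.$$

The classical realizability tripos is by definition $P_A$ for these data. We must check that they form an implicative algebra.

The conditions on $\to$ and the upward closure of $\Phi$ are immediate. By the first rule, $t\Vdash a\to b$ and $u\Vdash a$ imply $tu\Vdash b$, which gives modus ponens. The second rule gives $\mathsf K\Vdash\mathbf K$.

A stack in $\mathbf S$ has the form $t\cdot u\cdot v\cdot\pi$ with $t\Vdash a\to b\to c$, $u\Vdash a\to b$, $v\Vdash a$ and $\pi\in c$. Then $uv\Vdash b$, so $t\perp v\cdot uv\cdot\pi$. The third rule gives $\mathsf S\Vdash\mathbf S$.

The algebra is also classical. If $\pi\in a$, the fifth rule gives $\mathsf k_\pi\Vdash a\to b$. Hence the fourth gives $\mathsf{cc}\Vdash((a\to b)\to a)\to a$. ∎

### 3.3 Partial combinatory algebras

Let $R$ be a partial combinatory algebra. We use combinatory completeness [vO, §1.1] in the following form. For each term $t$ built by application from elements of $R$ and variables $x_1,\dots,x_n$, there is an element $e=\langle x_1\dots x_n\rangle t$ of $R$ such that:

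- $er_1\cdots r_{n-1}$ is always defined;
- $er_1\cdots r_n=t(r_1,\dots,r_n)$ whenever the right side is defined.

Put $k=\langle xy\rangle x$. For $X,Y\subseteq R$, let
$$X\Rightarrow Y=\{e: ex\text{ is defined and lies in }Y\text{ for every }x\in X\}.$$
The realizability tripos sends $I$ to the poset reflection of $\mathcal P(R)^I$, where $X$ entails $Y$ if some $e\in R$ belongs to every $X_i\Rightarrow Y_i$.

Let $A=\mathcal P(R)\cup\{\infty\}$, ordered by inclusion with $\infty$ as a new top. Let $\Phi=A\setminus\{\varnothing\}$. Define

$$Da=\begin{cases}R\Rightarrow a&a\ne\infty,\\ R&a=\infty,\end{cases}
\qquad\quad
a\to b=\begin{cases}Da\Rightarrow b&b\neq\infty,\\ \infty&b=\infty.\end{cases} \tag{2}$$

Thus arguments are passed as delayed computations. This is the familiar simulation of call-by-name by thunks [HD].

**This is an implicative algebra.** The map $D$ is monotone, so $a\to b$ is antitone in $a$. It preserves meets in $b$, because $a\to\infty=\infty$ and $X\Rightarrow(-)$ preserves nonempty intersections.

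If $a\neq\varnothing$, then $Da\ne\varnothing$: it is $R$, or it contains $kx$ for $x\in a$. Hence $a\to\varnothing=\varnothing$. So $\Phi$, which is upward closed, is also closed under modus ponens.

Instances of (K) and (S) whose final conclusion is $\infty$ are equal to $\infty$. Every other instance of (K) contains $\langle xy\rangle\,xk$.

For (S), put $d=\langle yzu\rangle\,ykz$. If $y\in D(a\to b)$ and $z\in Da$, then $dyz\in Db$. For $b=\infty$ this holds because $dyz$ is defined. Otherwise it holds because $dyzu=ykz\in b$ for all $u$. Therefore
$$\langle xyz\rangle\;xkz(dyz)$$
belongs to every instance of (S) with $c\ne\infty$. So $\mathbf K,\mathbf S\in\Phi$.

**Its tripos is the realizability tripos.** For $a,b\in A^I$, we have $a\vdash b$ exactly when some $e$ belongs to $Da_i\Rightarrow b_i$ for all $i$ with $b_i\ne\infty$.

Given such an $e$, the element $\langle xu\rangle\,ex$ belongs to $Da_i\Rightarrow Db_i$ for every $i$. Conversely, if $e'$ belongs to every $Da_i\Rightarrow Db_i$, we can take $e=\langle x\rangle\,e'xk$. So composition with $D$ preserves and reflects entailment.

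Each $X\in\mathcal P(R)^I$ is equivalent to $DX$, by the realizers $k$ and $\langle x\rangle\,xk$. Composition with $D$ commutes with reindexing, so it induces a natural isomorphism. This completes the proof of Theorem 1. ∎

### 3.4 Why the delay is needed

The completion in [M1, §4.7.2] is (2) with $Da=a$ for $a\ne\infty$. It is asserted there that completion leaves $\mathbf S$ unchanged, so that $\Phi$ is a separator. This is false for Kleene's algebra $R=\mathbb N$.

Suppose $e\in\mathbf S$ in that completion. Choose $x$ with $xzw=w$ for all $z,w$. The instance $(a,b,c)=(\mathbb N,\infty,\mathbb N)$ of (S) is
$$(\mathbb N\Rightarrow\mathbb N\Rightarrow\mathbb N)\Rightarrow\mathbb N\Rightarrow\mathbb N\Rightarrow\mathbb N,$$
so $exyz$ is defined for all $y,z$. If $yz=w$, the instance $(\{z\},\{w\},\{w\})$ gives $exyz=w$.

Now let $y$ code the total computable function $z\mapsto exzz+1$. Then $exyy=yy=exyy+1$, a contradiction.

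So $\mathbf S=\varnothing$, and the only separator is the whole lattice. The particular algebra named in the last theorem of [M1] must therefore be replaced, and (2) is a replacement.

## 4. Three companion theorems

This section is not needed for Theorem 1. Like [M1] and [M2], it assumes the axiom of choice.

### 4.1 Every tripos is implicative

**Theorem 4.** *If a tripos $P$ has a generic predicate over $\Sigma$, then $P\cong P_A$ for an implicative algebra with underlying lattice $A=(\mathcal P(\Sigma),\supseteq)$.*

The existence of some such algebra is the theorem of [M2]. The implication below has Krivine's form, as in the passage from algebras to Krivine structures in [FFGMM, M1]. The simplification over [M2] is that the generic predicate already provides the required push operation on $\Sigma$, so no new atoms have to be generated.

*Proof.* Write $[\sigma]=\sigma^*\mathrm{Tr}$. For $a\in A^I$, let $E_a=\{(i,\xi):\xi\in a_i\}$, with projections $p$ to $I$ and $e$ to $\Sigma$. Put
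$$\|a\|=\forall_p[e]\in PI.$$
We need three properties.

- By Beck–Chevalley, $\|f^*a\|=f^*\|a\|$.
- If $a_i\supseteq b_i$ for all $i$, then $\|a\|\le\|b\|$. To see this, restrict $p^*\|a\|\le[e]$ from $E_a$ to $E_b$.
- If $f:X\to I$, $\sigma:X\to\Sigma$ and $a_i=\sigma(f^{-1}(i))$, then
$$q\le\|a\|\quad\Longleftrightarrow\quad f^*q\le[\sigma]. \tag{3}$$
Indeed, the left side says $p^*q\le[e]$. The surjection $(f,\sigma):X\to E_a$ has a section, so reindexing along it preserves and reflects order.

Choose a map $A\times\Sigma\to\Sigma$, written $(s,\xi)\mapsto s\cdot\xi$, that codes the predicate $\|\mathrm{pr}_1\|\to[\mathrm{pr}_2]$. By reindexing, $[s\cdot\sigma]=\|s\|\to[\sigma]$ for all families $s,\sigma$. Define

$$a\to b=\{\,s\cdot\xi: s\supseteq a,\ \xi\in b\,\}. \tag{4}$$

This is antitone in $a$ and preserves meets, which are unions, in $b$. We claim that

$$\|a\to b\|=\|a\|\to\|b\|\qquad(a,b\in A^I). \tag{5}$$

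Let $X=\{(i,s,\xi):s\supseteq a_i,\ \xi\in b_i\}$, with projections $f,s,\xi$. By (3),

$$\begin{aligned}
q\le\|a\to b\|&\iff f^*q\wedge\|s\|\le[\xi]&&\text{over }X,\\
q\wedge\|a\|\le\|b\|&\iff p^*q\wedge p^*\|a\|\le[e]&&\text{over }E_b.
\end{aligned}$$

The first right-hand condition implies the second, by reindexing along $(i,\xi)\mapsto(i,a_i,\xi)$. The second implies the first, by reindexing along the projection $X\to E_b$ and using $\|s\|\le f^*\|a\|$. This proves (5).

Let $\Phi=\{a\in A:\|a\|=\top\text{ in }P1\}$. A family $a\in A^I$ is valid if and only if $\|a\|=\top$, since by (3) both conditions say that $[e]=\top$ over $E_a$.

The set $\Phi$ is upward closed. By (5), it is closed under modus ponens and contains $\mathbf K$ and $\mathbf S$, because (K) and (S) hold in Heyting algebras. Also by (5), $a\vdash b$ if and only if $\|a\|\le\|b\|$.

Finally, (3) with $f=\mathrm{id}$ gives $\|(\{\sigma_i\})_i\|=[\sigma]$. So $\|{-}\|$ is onto and induces the required isomorphism. ∎

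### 4.2 Every Boolean tripos comes from a Krivine structure

**Theorem 5** ([M1, §4.6], together with [M2]). *Every tripos whose fibres are Boolean is isomorphic to a classical realizability tripos. In particular, this holds for $P_A$ when $A$ is classical.*

*Proof.* In the preceding construction, take $\Lambda=\mathcal P(\Sigma)$, $\Pi=\Sigma$ and $\mathrm{PL}=\Phi$. Let $t\perp\pi$ mean $\pi\in t$. Then $t\Vdash a$ means $t\supseteq a$, so §3.2 returns exactly the implication (4) and the separator $\Phi$. Define the remaining data so that the five rules hold by definition:

$$\begin{gathered}
tu=\{\pi:u\cdot\pi\in t\},\qquad \mathsf k_\pi=\{t\cdot\pi':\pi\in t\},\qquad \mathsf K=\{t\cdot u\cdot\pi:\pi\in t\},\\
\mathsf S=\{t\cdot u\cdot v\cdot\pi:v\cdot uv\cdot\pi\in t\},\qquad \mathsf{cc}=\{t\cdot\pi:\mathsf k_\pi\cdot\pi\in t\}.
\end{gathered}$$

Regard the letters in each definition as families indexed by all tuples satisfying its side condition. Pointwise membership $\sigma\in t$ implies $\|t\|\le[\sigma]$. Hence (3) gives
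$$\|t\|\wedge\|u\|\le\|tu\|,\qquad \neg[\pi]\le\|\mathsf k_\pi\|.$$
The first inequality shows that $\Phi$ is closed under application. The side conditions for $\mathsf K,\mathsf S,\mathsf{cc}$ give, respectively,

$$\begin{aligned}
\|t\|&\le[\pi]\le\|u\|\to[\pi],\\
\|t\|&\le\|v\|\to\|uv\|\to[\pi]\ \le\ \|u\|\to\|v\|\to[\pi],\\
\|t\|&\le\|\mathsf k_\pi\|\to[\pi]\ \le\ \neg[\pi]\to[\pi]=[\pi].
\end{aligned}$$

The last equality uses that the fibres are Boolean. By (3) with $I=1$, these inequalities say that $\mathsf K,\mathsf S,\mathsf{cc}\in\Phi$. ∎

### 4.3 Which implicative triposes are forcing triposes

**Theorem 6** ([M1, §4.5]). *For an implicative algebra $A$, the following are equivalent:*

1. *$P_A$ is isomorphic to a forcing tripos;*
2. *$\Phi$ has a least element;*
3. *$\Phi$ is finitely generated as a separator and contains $\bigwedge_{a,b}(a\to b\to(a\wedge b))$.*

*Proof.* (1 ⇒ 2) In a forcing tripos, a predicate is $\top$ if its restriction to each point is $\top$. Applied to the inclusion $\Phi\to A$, this gives $\bigwedge\Phi\in\Phi$.

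(2 ⇒ 1) Validity is now pointwise, so $P_AI\cong(P_A1)^I$ naturally in $I$. The right adjoints along the maps $I\to1$ make $P_A1$ complete.

(2 ⇒ 3) The least element generates $\Phi$, and $\Phi$ is closed under all meets. The element in condition 3 is the meet of the elements $a\to b\to a$ and $a\to b\to b$ of $\Phi$.

(3 ⇒ 2) Miquel uses a fixed-point combinator here. The self-application in Curry's paradox suffices.

By modus ponens, $\Phi$ is closed under binary meets. So the meet $g$ of $\mathbf K$, $\mathbf S$ and the generators lies in $\Phi$. Over the index set
$$Z=\{(x,a,b)\in A^3: x\le x\to a,\ \ x\le x\to a\to b\},$$
Lemma 2 gives $x\vdash b$. Hence
$$u=(\top\to g)\wedge\bigwedge_{(x,a,b)\in Z}(x\to b)\ \in\ \Phi.$$

Let $T=\{a:u\le u\to a\}$. By modus ponens, $T\subseteq\Phi$. The set $T$ is upward closed and contains $g$. If $a$ and $a\to b$ lie in $T$, then $(u,a,b)\in Z$, so $u\le u\to b$ and $b\in T$.

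Thus $T$ is a separator containing the generators, and so $T=\Phi$. Since $u\to(-)$ preserves meets, $T$ is closed under all meets and has a least element. ∎
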